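% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\nologo
\NoBlackBoxes

\topmatter
\title Knots and links with few crossings in every projection
\endtitle
\endtopmatter

\document

\define\RR{{\Bbb R}}
\define\cro{\operatorname{cr}}
\define\scr{\operatorname{scr}}

The crossing number $\cro(L)$ of a link is obtained by choosing the
best position of $L$ in $\RR^3$ and the best direction of projection.
Choosing the best position and the worst direction gives the
supercrossing index $\scr(L)$, the analogue for crossings of Kuiper's
superbridge index [Ku]. Wu points to this invariant as an application
of his theorem on links without parallel tangents [Wu]. Adams,
Lefever, Othmer, Pahk, Stier and Tripp [A+] showed that
$\scr(K)\geq\cro(K)+3$ for a nontrivial knot $K$. From above, a polygon
with $s$ edges shows at most $s(s-3)/2$ crossings, and one can take
$s\leq 3(\cro(K)+1)/2$ by [HO]. This gives a quadratic bound, and we
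know of no earlier bound of smaller order. In this paper we determine
the order of growth. There is an absolute constant $\kappa$ such that
$$\cro(L)\leq\scr(L)\leq 3\cro(L)+\kappa$$
for every knot and every nonsplit link. Moreover, if $L$ has a minimal
diagram of width $w$, then $\scr(L)-\cro(L)\leq\kappa w^2$. See
Theorem 6 below. In Theorem 9 we construct nonsplit links with
$\scr(L)\geq\frac{129}{128}\cro(L)$ and arbitrarily large crossing
number. Thus both estimates for the difference $\scr-\cro$ have the
correct order for links. We do not determine the best coefficient, and
we do not know whether the difference can grow linearly for knots.

For the upper bound we draw the diagram along a circle packing and lift
it to a paraboloid. Circle packings have been used to draw knot
diagrams before, see [K+], and the count in Lemma 3 is a version of the
bound of Kedem, Livne, Pach and Sharir [KLPS] for unions of Jordan
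regions. The lower bound comes from the fact that a diagram is turned
over when the direction of projection moves to its antipode. We detect
this with a classical winding invariant of W.-T. Wu [WT]. For a related
lower bound, on the extra crossings needed to split a link diagram, see
[LMS].

Links are $C^\infty$. For $v\in S^2$, let $\pi_v$ be the orthogonal
projection to the plane $v^\perp$, which we orient by $v$. The
direction $v$ is {\it regular\/} for $L$ if $\pi_v|_L$ is an immersion
whose only multiple points are transverse double points. We then write
$c(L,v)$ for their number. Regular directions form an open dense set.
By definition,
$$\scr(L)=\min_{L'}\ \sup_{v}\ c(L',v),$$
where $L'$ runs over the links isotopic to $L$, and $v$ over the
directions regular for $L'$. The number of crossings of a diagram $D$
is $c(D)$. The letters $\kappa,\kappa_0,\kappa_1,\kappa_2$ denote
absolute constants.

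Let $\chi$ be the smooth function equal to $0$ for $t\leq0$, to $1$ for
$t\geq1$, and to $e^{-1/t}/(e^{-1/t}+e^{-1/(1-t)})$ in between. We will
use the following consequence of Wilkie's theorem [Wi], see [Dr,
Chapter 3].

(F) {\it Suppose the sets $X_a\subset\RR^n$ are defined by a single
first order formula in polynomial inequalities and the exponential
function, with real parameters $a$. Then the number of components of
$X_a$ has a finite bound independent of $a$.}

We apply (F) to the intersection of two plane curves, and to the set of
pairs of distinct points on two space curves which lie on a line of a
given direction. Our curves are given by a few explicit formulas, in
which only a fixed number of real parameters depend on the link. So one
bound $\kappa_0$ serves for all these applications.

A {\it tangle diagram\/} is a diagram in the box $[-1,1]\times[-1,2]$
with four ends, at $(\pm1,0)$ and $(\pm1,1)$. Closed components are
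allowed. The {\it trivial\/} one consists of two horizontal segments. A
link or tangle diagram has {\it width\/} at most $w$ if, after a planar
isotopy, it is in general position with respect to the first coordinate
and meets each vertical line in at most $w$ points. We always assume
$w\geq2$.

Let $G$ be a graph in the $2$-sphere with $m\geq2$ vertices and without
loops or multiple edges. Enlarge the vertices to disjoint disks, so
that for each edge the two disks at its ends face each other across a
small box, in which their boundaries form a trivial tangle. Replace
each of these by a tangle diagram of width at most $w$. We say that the
resulting link diagram is of {\it type\/} $(m,w)$. Adding to $G$ an
edge which carries the trivial tangle does not change the diagram.
Hence we may assume that $G$ is a single edge or a triangulation.

\proclaim{Lemma 1} (i) A nontrivial nonsplit link with crossing number
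$n$ has an $n$-crossing diagram of type $(m,2)$ with $m\leq n/2+1$.

(ii) A link diagram of width at most $w$ is of type $(2,w+2)$.
\endproclaim

\demo{Proof} A minimal diagram is connected, so it has $n+2$ regions,
and one of its checkerboard shadings has at most $n/2+1$ shaded
regions. Form the graph with a vertex in each shaded region and an edge
through each crossing. It has no loops, since no crossing is nugatory.
A {\it bundle\/} is a maximal family of parallel edges in which
consecutive edges cobound a two-sided face. Among the shaded minimal
diagrams with at most $n/2+1$ shaded regions, choose one with the fewest
bundles.

Suppose two bundles have the same ends. They are separated by a tangle,
and we can flype the crossings of the first bundle across this tangle
to join the second. Each flype turns the tangle over. It preserves the
number of crossings and the number of shaded regions, and splits no
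other bundle. So the number of bundles drops, a contradiction. Hence
replacing each bundle by one edge gives a graph $G$ without multiple
edges. Each edge of $G$ carries a horizontal row of crossings, which has
width $2$. This proves (i).

For (ii), cut the diagram at a highest and a lowest point, and pull the
four ends out horizontally to the left and right. This gives a tangle of
width at most $w+2$. Put it on a graph with one edge. \qed\enddemo

Identify $\RR^2$ with $\Bbb C$. By a {\it reflection\/} we mean the
reflection of $\RR^2$ in a line, called its {\it mirror}.

\proclaim{Lemma 2} Let $G$ be a single edge or a triangulation as above.
There are round disks in $\RR^2$ with disjoint interiors whose
tangencies realize $G$, as a graph in the oriented sphere, such that the
radii are distinct and no three centers are collinear. \endproclaim

\demo{Proof} Koebe's theorem [Ko] says that every triangulation of the
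sphere without loops or multiple edges is realized by the tangencies of
round disks with disjoint interiors. Take such disks in the plane, with
centers $c_i$ and radii $r_i$, and apply $z\mapsto 1/(z-q)$ for a point
$q$ outside them. The new radii are $r_i/(|c_i-q|^2-r_i^2)$. These are
distinct functions of $q$, so they are distinct for generic $q$.

Three new centers are collinear only if $q$ lies on a circle or line
orthogonal to the three original circles. There is at most one such
curve, unless the three circles belong to a pencil. But three circles in
a pencil either cross, or one of them separates the other two, and both
are impossible here. So a generic $q$ has both properties.
\qed\enddemo

Fix such disks, with boundary circles $C_1,\dots,C_m$, and a closed disk
$\Omega$ containing them in its interior. All our plane curves will lie
in $\Omega$. A reflection whose mirror misses $\Omega$ moves $\Omega$
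off itself. So statements about all reflections need only be checked on
the compact set of those whose mirror meets $\Omega$.

Let $\Cal P$ be the vector space of real polynomial maps
$\RR^2\to\RR^2$ of degree at most $5$. If $\Phi\in\Cal P$ is close to
the identity, it embeds $\Omega$, and the curves $O_i=\Phi(C_i)$ are
analytic and strictly convex. We call them {\it ovals}, and put
$O=\bigcup O_i$. A point where two ovals touch is a {\it site}.

\proclaim{Lemma 3} If $\Phi$ is close enough to the identity, then for
every reflection $\rho$ the sets $O$ and $\rho(O)$ cross transversely in
at most $8m+4\kappa_0$ points. \endproclaim

\demo{Proof} Shrink the round disks slightly and concentrically, and let
$A_i$ be their images under $\Phi$. Do this a second time, and let $B_j$
be the images under $\rho\Phi$. The $A_i$ are mutually disjoint convex
disks, and so are the $B_j$. By Sard's theorem we may choose the
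shrinking so that all $\partial A_i$ and $\partial B_j$ are transverse.
Transverse crossings of $O$ and $\rho(O)$ persist, so it suffices to
bound the total number $X$ of points in the sets
$\partial A_i\cap\partial B_j$.

Let $\rho_0$ be a reflection with $\rho_0(C_j)\neq C_i$. The restriction
of $|z-c_i|^2-r_i^2$ to $\rho_0(C_j)$, where $c_i,r_i$ are the center and
radius of $C_i$, has the form $a+b\cos(\theta-\theta_0)$ with
$(a,b)\neq(0,0)$. Every function $C^2$ close to it has at most two
zeros. Thus $\partial A_i\cap\partial B_j$ has at most two points when
$\rho$ is near $\rho_0$, $\Phi$ is near the identity, and the shrinking
is small. By Lemma 2, $\rho_0(C_j)=C_i$ for at most two pairs $(i,j)$.
By compactness, then, for $\Phi$ near the identity and every $\rho$, at
most two of the sets $\partial A_i\cap\partial B_j$ have more than two
points. By (F) these have at most $\kappa_0$ points each. If $e$ is the
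number of pairs with $A_i\cap B_j\neq\emptyset$, we get
$$X\leq 2e+2\kappa_0.$$

Each nonempty $A_i\cap B_j$ is convex, so the union of all the $A_i$ and
$B_j$ has Euler characteristic $2m-e$. Its complement therefore has at
least $e-2m$ bounded components. The outer boundary of such a component
consists of arcs lying alternately on the $\partial A_i$ and on the
$\partial B_j$. If it had fewer than four corners, it would lie in one
of our disks or in a connected union $A_i\cup B_j$. Such a set is
star-shaped, so it would contain the component, which is absurd.
Different components have different corners. Hence
$$X\geq4(e-2m)\geq 2X-4\kappa_0-8m,$$
and the lemma follows. \qed\enddemo

\proclaim{Lemma 4} There are $\Phi\in\Cal P$ arbitrarily close to the
identity such that, for every reflection $\rho$,

(i) at most four sites $p$ satisfy $\rho(p)\in O$; and

(ii) $\rho(O_i)\neq O_j$ for all $i,j$, including $i=j$. \endproclaim

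\demo{Proof} Mark the points of tangency of the circles $C_i$, and five
more points on each circle. It suffices to find $\Phi$ such that, for
every $\rho$, at most four marked points $p$ have $\rho\Phi(p)\in O$.

Suppose five marked points have this property. Each has a partner
$q\in\bigcup C_i$ with $\rho\Phi(p)=\Phi(q)$. Since $\rho$ is an
involution, the sets $\{p,q\}$ are equal or disjoint. So there are three
mutually disjoint sets $\{p_l,q_l\}$, $l=1,2,3$. There are finitely many
choices for the $p_l$ and for the set of indices with $q_l\neq p_l$. Fix
one, with $n$ such indices. Then $(\rho,q_1,q_2,q_3)$ ranges over a
semialgebraic set of dimension at most $n+2$.

For given $\rho$ and $q_l$, the equation $\rho\Phi(p_l)=\Phi(q_l)$
imposes two affine conditions on $\Phi$ if $q_l\neq p_l$, and one if
$q_l=p_l$. These $n+3$ conditions are independent, because the values of
a polynomial of degree $5$ at six distinct points can be prescribed
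freely. Thus the bad maps $\Phi$ lie in a semialgebraic subset of
$\Cal P$ of positive codimension. \qed\enddemo

For $z\in\RR^2$ put $\hat z=(z,|z|^2)$, a point on the standard
paraboloid. Given a nonvertical direction $v=(a,b)\in\RR^2\times\RR$,
let $\rho_v$ be the reflection with mirror $2a\cdot z=b$. For $t\neq0$,
the point $\hat z+tv$ is on the paraboloid exactly when
$2a\cdot z+t|a|^2=b$, that is, when $z+ta=\rho_v(z)$. Therefore the map
$z\mapsto\pi_v(\hat z)$ identifies $z$ with $\rho_v(z)$ and with no
other point, and it is a local diffeomorphism off the mirror. For
vertical $v$ this map is a diffeomorphism, and we agree that $\rho_v$
sends every set to the empty set.

\proclaim{Lemma 5} If $L$ has a diagram $D$ of type $(m,w)$, then
$$\scr(L)\leq c(D)+4m+\kappa_1w^2.$$ \endproclaim

\demo{Proof} Fix ovals for the graph of $D$ satisfying Lemmas 3 and 4.
We will draw $D$ along the ovals, with the tangles squeezed in at the
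sites, and lift the drawing to the paraboloid. Four small numbers
$r,\delta,\eta,\lambda$ will be chosen, in this order.

Let $N_p$ be the closed disk of radius $r$ about the site $p$. Choose
$r$ so that the $N_p$ are disjoint, every disk of radius $r$ meets at
most two ovals, and
$$\text{for every $\rho$, at most four of the disks $\rho(N_p)$ meet }
O\cup\bigcup\nolimits_q N_q. \tag1$$
If (1) failed for arbitrarily small $r$, a limiting reflection would
contradict Lemma 4(i).

Let $T_p$ be the tangle at $p$. Writing it as a product of elementary
tangles, we may divide $[-1,1]$ into intervals over each of which $T_p$
consists of at most $w$ arcs with at most one crossing. We may take each
arc to be the image of
$$s\mapsto(s,\chi(s))\quad\text{or}\quad
s\mapsto(s(1-s),\chi(s)),\qquad 0\leq s\leq1,$$
under a map $(t,y)\mapsto(a_1t+a_2,a_3y+a_4)$. These arcs are horizontal
to infinite order at their ends, so they fit together smoothly. Extend
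$T_p$ over $[-2,-1]$ and $[1,2]$ by the lines $y=0$ and $y=1$. The part
of $T_p$ over any one of these intervals, old or new, is a {\it block}.

Let $O_i$ and $O_j$ be the ovals through $p$. Composing $\Phi$ with a
M\"obius transformation gives an orientation preserving chart $\Psi_p$,
with $\Psi_p(0)=p$, in which $O_i$ is the line $y=0$ and $O_j$ is the
graph of $g(t)=1-\sqrt{1-t^2}$. For $\delta>0$ and $\eta\geq0$ define
$$H_p(t,y)=\Psi_p(\delta t,\,y\,h(t)),\qquad
h(t)=\eta+\chi(|t|-1)\,(g(\delta t)-\eta).$$
Fix $\delta$ so small that, for all small $\eta$, the map $H_p$ sends
$[-2,2]\times[-1,2]$ into $N_p$ and into the range of this chart. Remove
from $O_i$ and $O_j$ the two arcs lying over $[-2\delta,2\delta]$ in the
chart, and insert $H_p(T_p)$. Doing this at every site gives a set
$\Gamma_\eta$. It is the union of the images of the blocks, which we
again call blocks, and the remaining open subset $R$ of $O$.

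For $\eta>0$ the maps $H_p$ are embeddings, and $\Gamma_\eta$ is a
smooth drawing of $D$. For $\eta=0$ the blocks over $[-1,1]$ collapse
into nonoverlapping subarcs of the arc
$\sigma_p=\Psi_p([-\delta,\delta]\times0)$ of $O_i$. The set $\Gamma_0$
lies in the union of $O$ and two {\it connecting arcs\/} for each site,
namely the images of $y=1$ over $[-2,-1]$ and $[1,2]$. Call a block $X$
{\it active\/} for $\rho$ if $\rho(X)$ meets $\Gamma_\eta$.

CLAIM. {\it If $\eta$ is small enough, then for every $\rho$ at most
$\kappa_2=4(20\kappa_0+2)$ blocks are active.}

First let $\eta=0$. By (1), the active blocks belong to at most four
sites $p$. For each of them, $\rho(\sigma_p)$ meets at most two ovals.
By (1) again it meets at most four disks $N_q$, hence at most eight
connecting arcs. Each of these ten intersections is finite. For an oval
this follows from Lemma 4(ii), since distinct closed analytic curves meet
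in a finite set. If $\rho(O_i)$ met a connecting arc $\tau$ in an
infinite set, then by (F) it would contain a subarc of $\tau$. It would
then contain all of $\tau$, whose interior is analytic. But $\tau$ has
contact of infinite order with an oval at its endpoint, so $\rho(O_i)$
would equal that oval, again contrary to Lemma 4(ii).

By (F), $\rho(\sigma_p)\cap\Gamma_0$ therefore has at most $10\kappa_0$
points. Each accounts for at most two active blocks over $[-1,1]$, and
there are two other blocks at $p$. This gives the bound for $\eta=0$. If
it failed for a sequence $\eta\to0$, we could pass to a subsequence along
which the reflections converge and the same blocks are active. These
blocks would be active in the limit, a contradiction. This proves the
claim.

Fix such an $\eta>0$. Lift $\Gamma_\eta$ by $z\mapsto\hat z$. In each
block with a crossing, raise the overpassing arc vertically by
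$\lambda\chi(s)\chi(1-s)$, where $s$ is its parameter above. For
$\lambda\geq0$ this defines a smooth family $L_\lambda$ of immersions of
a fixed union of circles. For $\lambda>0$ it is a link with diagram $D$,
hence isotopic to $L$. As $S^2$ is compact, it suffices to fix $v_0$ and
prove the desired bound on $c(L_\lambda,v)$ for all small $\lambda>0$ and
all regular $v$ near $v_0$. Put $\rho_0=\rho_{v_0}$. ``Active'' will
refer to $\rho_0$. A crossing is a pair of points of $L_\lambda$ on a
line parallel to $v$, and there are three kinds.

(a) {\it One of the points lies over an inactive block $X$.} Since
$\rho_0(X)$ misses $\Gamma_\eta$, the block $X$ misses the mirror, and
near the image of $X$ the projection $\pi_{v_0}(L_0)$ is a diffeomorphic
copy of $\Gamma_\eta$ near $X$. An immersion with transverse double
points is stable under $C^1$ small perturbations. So for $(v,\lambda)$
near $(v_0,0)$, the only such crossing is the one coming from the
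crossing of $D$ in $X$, if there is one. There are at most $c(D)$
crossings of this kind.

(b) {\it Both points lie over $R$.} They are then on the paraboloid, over
points $z$ and $\rho_v(z)$ at which $O$ and $\rho_v(O)$ cross
transversely. By Lemma 3 there are at most $4m+2\kappa_0$ such pairs.

(c) {\it One point lies over an active block, and the other over an
active block or over $R$.} Let the first block belong to the site $p$. If
the second point is over $R$, then for $(v,\lambda)$ near $(v_0,0)$ it is
over an oval which meets $N_p\cup\rho_0(N_p)$. There are at most four
such ovals. So by the claim both points lie on a collection of at most
$\kappa_2(w+4)$ curves, each a lifted oval or an arc of $L_\lambda$ over
a block. For any two of these curves, possibly equal, consider the pairs
of distinct points on them which lie on a line parallel to $v$. Our
crossings are isolated points of this set, so by (F) it contains at most
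$\kappa_0$ of them. Hence there are at most $\kappa_0\kappa_2^2(w+4)^2$
crossings of this kind.

Adding the three bounds proves the lemma. \qed\enddemo

\proclaim{Theorem 6} There is an absolute constant $\kappa$ with the
following properties.

(i) Every knot and every nonsplit link $L$ satisfies
$\scr(L)\leq3\cro(L)+\kappa$.

(ii) If a link $L$ has a diagram $D$ of width at most $w$, then
$\scr(L)\leq c(D)+\kappa w^2$. \endproclaim

\demo{Proof} A round circle proves (i) for the trivial knot. Otherwise
put $n=\cro(L)$. Lemmas 1(i) and 5 give
$\scr(L)\leq n+4(n/2+1)+4\kappa_1$. Lemmas 1(ii) and 5 give
$\scr(L)\leq c(D)+8+\kappa_1(w+2)^2$, which implies (ii). \qed\enddemo

For example, a two-bridge link has a reduced alternating diagram of width
$4$, which is minimal by [Ka]. So $\scr-\cro$ is bounded on the set of
all two-bridge links. Likewise the closed $p$-braid diagram of the
$(p,q)$ torus link, $2\leq p\leq q$, is minimal [Mu], so the difference
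is at most $4\kappa p^2$, whatever $q$ is.

We turn to the lower bound. A {\it tripod\/} in an oriented plane is a
triple of paths $\alpha_1,\alpha_2,\alpha_3$ from a common point $x_0$ to
points $x_1,x_2,x_3$, such that $\alpha_i$ misses $x_j$ for distinct
$i,j\in\{1,2,3\}$. Let $\theta(\alpha,x)$ be the total change of the
argument of $\alpha(t)-x$ along $\alpha$. With subscripts taken mod $3$
in $\{1,2,3\}$, the {\it degree\/} of the tripod is
$$d=\frac1\pi\sum_{i=1}^3
\bigl(\theta(\alpha_i,x_{i+2})-\theta(\alpha_i,x_{i+1})\bigr).$$
A {\it frame\/} is a family of path connected plane sets $U_i$
$(0\leq i\leq3)$ and $U_{ij}=U_{ji}\supset U_i\cup U_j$ $(i\neq j)$, such
that $U_{0i}\cap U_{jl}=\emptyset$ whenever $\{i,j,l\}=\{1,2,3\}$. It
{\it carries\/} the tripods with $x_i\in U_i$ and $\alpha_i\subset U_{0i}$.

\proclaim{Lemma 7} The degree is an odd integer. It is constant in
continuous families of tripods, and changes sign when the orientation of
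the plane is reversed. All tripods carried by a frame have the same
degree. \endproclaim

\demo{Proof} Modulo $2\pi$ we have
$\theta(\alpha_i,x_j)\equiv\arg(x_i-x_j)-\arg(x_0-x_j)$. In the sum the
terms with $x_0$ cancel, leaving
$$\pi d\equiv\sum_{i=1}^3\bigl(\arg(x_{i+1}-x_i)-\arg(x_i-x_{i+1})\bigr)
\equiv3\pi .$$
So $d$ is odd, and being continuous it is constant in families. The
change of sign is clear.

Moving a point $x_i$ within $U_i$, and prolonging the paths which start
or end there, gives a continuous family of tripods carried by the frame.
So we need only compare tripods with the same points $x_i$. Replacing
$\alpha_i$ by another path in $U_{0i}$ changes $d$ by twice the
difference of the winding numbers of a loop in $U_{0i}$ about $x_{i+1}$
and $x_{i+2}$. These two points are joined by a path in $U_{i+1,i+2}$,
which misses the loop. Hence the difference is zero. \qed\enddemo

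The links competing in the definition of $\scr$ need not be generic, and
their nonregular directions may cut $S^2$ into pieces. The next lemma
will let us pass from one piece to another. Write $T_y$ for a unit
tangent vector of $L$ at $y$. A point $\xi\in L$ is {\it transverse\/}
for $v$ if $v,T_\xi,T_y$ are linearly independent for every point $y$
on another component of $L$ with $y-\xi$ parallel to $v$.

\proclaim{Lemma 8} For any link $L$ there is a closed set $Z=-Z$ in
$S^2$, with nonempty connected complement, such that the following holds.
If $v\notin Z$, and $A,B$ are components of $L$ with nonzero linking
number, then some point of $A\cup B$ is transverse for $v$. \endproclaim

\demo{Proof} Let $Z_\xi$ be the compact set of directions for which $\xi$
is not transverse, and let $\ell$ be the tangent line at $\xi$. The angle
about $\ell$, taken mod $\pi$, is a smooth function on $L-\ell$. If
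$v\in Z_\xi-\{\pm T_\xi\}$, then the corresponding point $y$ is a
critical point of this function, and the angle of $v$ is a critical
value. By Sard's theorem the critical values contain no interval. Hence
each connected subset of $Z_\xi-\{\pm T_\xi\}$ lies on a single great
circle through $T_\xi$.

Linked components $A,B$ cannot lie in parallel or equal planes. So there
are three points $\xi,\xi',\xi''$ of $A\cup B$ with linearly independent
tangents. Put $Z(A,B)=Z_\xi\cap Z_{\xi'}\cap Z_{\xi''}$. If this compact
set contained a continuum with more than one point, it would contain one
avoiding the six points $\pm T_\xi,\pm T_{\xi'},\pm T_{\xi''}$. That
continuum would lie on a great circle through all three tangent
directions, which is impossible. So $Z(A,B)$ is totally disconnected.

Let $Z$ be the union of the finitely many sets $Z(A,B)$. A finite union
of compact totally disconnected sets has dimension at most zero, and
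such a set does not separate $S^2$ [HW, Chapters II and IV].
\qed\enddemo

Start with the complete graph on the vertices $0,1,2,3$, drawn in the
plane. Put a new vertex $ij$ in the middle of the edge from $i$ to $j$,
and attach to each vertex $i$ a pendant edge ending at a new vertex $i'$.
The resulting plane graph has $14$ vertices and $16$ edges. Draw a simple
closed curve around each vertex, so that the curves of adjacent vertices
form a clasp with two crossings, and there are no other crossings.
Replace each curve by $k$ parallel copies, and call the resulting link
$L_k$. The {\it color\/} of a component is the vertex it comes from.

\proclaim{Theorem 9} The link $L_k$ is nonsplit, $\cro(L_k)=32k^2$, and
$$\scr(L_k)\geq32k^2+\frac{k^2}4=\frac{129}{128}\cro(L_k).$$
\endproclaim

\demo{Proof} There are $16k^2$ pairs of components with adjacent colors,
and each pair has linking number $\pm1$. So the link is nonsplit, and
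every diagram has at least $32k^2$ crossings between such pairs. The
defining diagram has exactly this many crossings.

Suppose that $L$ is isotopic to $L_k$ and that $c(L,v)<32k^2+k^2/4$ for
all regular $v$. Fix a regular $v$. Call a pair of components {\it bad\/}
if their colors are distinct and nonadjacent and their projections meet.
A bad pair has at least two crossings, so there are fewer than $k^2/8$
bad pairs.

A {\it selection\/} $\omega$ is a choice of one component of each color.
A set of components is {\it clean\/} for $v$ if it contains no bad pair.
Consider a clean set which is a selection or the union of two selections.
Let $U_i$ be the projection of its components of colors $i,i'$, and
$U_{ij}$ the projection of those of colors $i,i',ij,j,j'$. These sets are
path connected, because the projections of linked components meet. Since
there is no bad pair, they form a frame in $v^\perp$. For a clean
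selection $\omega$, let $d(\omega,v)$ be the degree of the tripods
carried by this frame. If $\omega\cup\omega'$ is clean, its frame carries
the tripods of both selections, so $d(\omega,v)=d(\omega',v)$ by Lemma 7.

Choose $\omega$ and $\omega'$ independently and uniformly at random. A
given bad pair lies in $\omega\cup\omega'$ with probability at most
$4/k^2$. So $\omega\cup\omega'$ is clean with probability greater than
$1/2$. If $\mu_n$ is the probability that $\omega$ is clean and
$d(\omega,v)=n$, it follows that
$$\max_n\mu_n\geq\sum_n\mu_n^2>\frac12.$$
Thus there is a unique odd integer $d(v)$ such that more than half of all
selections are clean for $v$ and have degree $d(v)$. By Lemma 7,
$d(-v)=-d(v)$. Let $Z$ be the set given by Lemma 8.

CLAIM. {\it Every $v_0\notin Z$ has a disk neighborhood $W$ on whose
regular directions $d$ is constant.}

For each pair of components of colors $j,j'$, with $j=1,2,3$, fix a
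{\it base point\/} on their union which is transverse for $v_0$. For a
component $A$, let $A^W$ be the union of $A$ and all chords of $L$ which
have an end on $A$ and are parallel to a direction in $W$. We can choose
$W$ so small that, for each base point $\xi$ and each component $A$ not
containing it, one of the following holds.

(a) For every direction in $W$, the projection of $A$ meets the
projection of the component through $\xi$.

(b) For every $u\in W$, we have $\pi_u(\xi)\notin\pi_u(A^W)$.

\noindent Indeed, if $\pi_{v_0}(\xi)\in\pi_{v_0}(A)$, then this
intersection is transverse and persists, which gives (a). Otherwise (b)
holds for small $W$, because $\pi_u(A^W)$ approaches $\pi_{v_0}(A)$ as
$W$ shrinks.

Let $v,v'$ be distinct regular directions in $W$. Two sets each
containing more than half of the selections must meet. So some $\omega$
is clean for both directions and has $d(\omega,v)=d(v)$ and
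$d(\omega,v')=d(v')$. Let $\xi_1,\xi_2,\xi_3$ be its base points, and
$\xi_0$ any point on its component of color $0$. Let $i,j\in\{1,2,3\}$ be
distinct, and let $A\in\omega$ have one of the colors $0,0i,i,i'$. Since
$\omega$ is clean, (a) is impossible for $\xi_j$ and $A$. So (b) holds
for them.

Now let $A,B\in\omega$ have adjacent colors. The map $A\times B\to S^2$,
$(a,b)\mapsto(a-b)/|a-b|$, has degree $\pm1$, and $v,v'$ are regular
values. Join $v$ to $v'$ by an arc in $W$ transverse to this map. The
preimage of the arc is a compact $1$-manifold with an odd number of
boundary points over $v$, so one of its components runs from a point over
$v$ to a point over $v'$. This gives a continuous family of chords from
$A$ to $B$, all parallel to directions in $W$, the first parallel to $v$
and the last to $v'$.

Use these chords to pass from the component of $\omega$ of color $0$ to
those of colors $0i$, $i$ and, if necessary, $i'$, and travel along the
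components in between. For $i=1,2,3$ we obtain a continuous family of
paths $P_i^t$, $0\leq t\leq1$, from $\xi_0$ to $\xi_i$. By (b), the three
paths $\pi_u(P_i^t)$ form a tripod for every $(u,t)\in W\times[0,1]$. All
these tripods have the same degree, by Lemma 7. At $(v,0)$ the chords
project to points, so the tripod is carried by the frame of $\omega$, and
its degree is $d(\omega,v)$. At $(v',1)$ the degree is $d(\omega,v')$ for
the same reason. Hence $d(v)=d(v')$, proving the claim.

Regular directions are dense, so by the claim $d$ extends to a locally
constant function on $S^2-Z$. This set is connected and symmetric, so
$d(v)=d(-v)=-d(v)$ on it. That is impossible, because $d(v)$ is odd.
\qed\enddemo

The defining diagram of $L_k$ is minimal, and its width is at most a
constant times $k$. So the term $\kappa w^2$ in Theorem 6(ii) cannot be
replaced by a function of smaller order.

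\Refs
\widestnumber\key{KLPS}

\ref\key A+ \by C. Adams, C. Lefever, J. Othmer, S. Pahk, A. Stier and
J. Tripp \paper An introduction to the supercrossing index of knots and
the crossing map \jour J. Knot Theory Ramifications \vol 11 \yr 2002
\pages 445--459 \endref

\ref\key Dr \by L. van den Dries \book Tame topology and o-minimal
structures \publ Cambridge University Press \yr 1998 \endref

\ref\key HO \by Y. Huh and S. Oh \paper An upper bound on stick number of
knots \jour J. Knot Theory Ramifications \vol 20 \yr 2011
\pages 741--747 \endref

\ref\key HW \by W. Hurewicz and H. Wallman \book Dimension theory
\publ Princeton University Press \yr 1941 \endref

\ref\key Ka \by L. Kauffman \paper State models and the Jones polynomial
\jour Topology \vol 26 \yr 1987 \pages 395--407 \endref

\ref\key KLPS \by K. Kedem, R. Livne, J. Pach and M. Sharir \paper On the
union of Jordan regions and collision-free translational motion amidst
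polygonal obstacles \jour Discrete Comput. Geom. \vol 1 \yr 1986
\pages 59--71 \endref

\ref\key K+ \by P. Kindermann, S. Kobourov, M. L\"offler, M.
N\"ollenburg, A. Schulz and B. Vogtenhuber \paper Lombardi drawings of
knots and links \paperinfo arXiv:1708.09819 \endref

\ref\key Ko \by P. Koebe \paper Kontaktprobleme der konformen Abbildung
\jour Ber. S\"achs. Akad. Wiss. Leipzig, Math.-Phys. Kl. \vol 88
\yr 1936 \pages 141--164 \endref

\ref\key Ku \by N. Kuiper \paper A new knot invariant \jour Math. Ann.
\vol 278 \yr 1987 \pages 193--209 \endref

\ref\key LMS \by C. Lunel, A. de Mesmay and J. Spreer \paper Hard
diagrams of split links \paperinfo arXiv:2412.03372 \endref

\ref\key Mu \by K. Murasugi \paper On the braid index of alternating
links \jour Trans. Amer. Math. Soc. \vol 326 \yr 1991 \pages 237--260
\endref

\ref\key Wi \by A. Wilkie \paper Model completeness results for
expansions of the ordered field of real numbers by restricted Pfaffian
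functions and the exponential function \jour J. Amer. Math. Soc. \vol 9
\yr 1996 \pages 1051--1094 \endref

\ref\key WT \by W.-T. Wu \book A theory of imbedding, immersion, and
isotopy of polytopes in a Euclidean space \publ Science Press, Peking
\yr 1965 \endref

\ref\key Wu \by Y.-Q. Wu \paper Knots and links without parallel tangents
\jour Bull. London Math. Soc. \vol 34 \yr 2002 \pages 681--690 \endref

\endRefs

\enddocument
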